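\documentclass[a4paper, 11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\usepackage[shortlabels]{enumitem}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tm}{t_{\mathrm{meet}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Balanced two-type annihilation:\\ arbitrary starts, second-order asymptotics and expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Suppose $n$ red and $n$ blue particles walk randomly on a graph with $2n$ vertices, possibly at different speeds, and opposite colours annihilate on meeting. Haslegrave and Keevash showed that on the complete graph extinction takes $(2+o(1))n\log n$ steps in expectation, provided the slower particles are not too clustered at the start. We remove this hypothesis, giving an explicit asymptotic formula valid for every starting configuration and all speeds. With one particle per vertex we also find the second-order term and a Gumbel limit law. Beyond the complete graph, we obtain $2n\log n+O(n)$ on all dense regular expanders, which confirms their prediction for $K_{n,n}$, and for bounded speed ratios we determine the asymptotics on every regular expander.

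\medskip\noindent{\footnotesize\textbf{Keywords:} annihilating random walks; extinction time; complete graph; expander; coupon collector\\
\textbf{MSC2020 subject classifications:} 60K35; 05C81; 82C22.}
\end{abstract}

\section{Introduction}

Two-type annihilation is a basic model of a reaction between two diffusing species. On $\mathbb Z^d$, the rate of decay of the particle density was found by Bramson and Lebowitz \cite{BL} for equal speeds, and Cabezas, Rolla and Sidoravicius \cite{CRS} proved recurrence and a lower bound on the density for unequal speeds. On finite graphs, sharp results mostly concern coalescing walks. Their mean-field behaviour was established by Oliveira \cite{Oli} and, in the early `big bang' regime, by Hermon, Li, Yao and Zhang \cite{HLYZ}. Cooper, Frieze and Radzik \cite{CFR} treated several interactions, including annihilation, for small randomly placed populations on random regular graphs. The two-type model is harder than coalescence, since it has no known tractable dual and particles of one type can pile up at a vertex.

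We study the model of Cristali, Jiang, Junge, Kassem, Sivakoff and York \cite{CJ}. Place $n$ red and $n$ blue particles on a connected graph with $2n$ vertices, so that no vertex holds both colours. Let $p=p(n)\in[0,1/2]$. In each step we choose the colour red with probability $p$ and blue otherwise, and move a uniformly random particle of that colour to a uniformly random neighbour. If it finds particles of the other colour there, it is destroyed together with one of them. The \emph{extinction time} $T$ is the number of steps until no particles are left. We write $h_v$ for the initial number of red particles at $v$, so that $A=\sum_v(h_v-1)^+$ measures their clustering. Limits are as $n\to\infty$, and `whp' means with probability tending to $1$.

For $K_{2n}$ with one particle per vertex, Cristali et al.\ \cite{CJ} proved a lower bound of $2n\log n$ on $\EE T$ and, for fixed $p$, an upper bound of order $n\log^2n/\log\log n$. Haslegrave and Keevash \cite{HK} proved that $\EE T=(2+o(1))n\log n$ for any random start with $\EE A=o(pn\log n)$, and showed that some such hypothesis is needed. When $\EE A\le pn$ they obtained the error term $O(n\log^{2/3}n)$, which they did not expect to be optimal.

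Our main result determines the extinction time with no hypothesis on the start or the speeds. Put
\[\theta=2pn\qquad\text{and}\qquad m(y)=\sum_v\EE\bigl(h_v-\Po(y)\bigr)^+,\]
where $\Po(y)$ is a Poisson variable with mean $y$. The function $m$ decreases continuously from $n$ to $0$. Define $y^*$ by $m(y^*)=1$, and let
\begin{equation}\label{Phi}
\Phi=\log(1+\theta)+\int_0^{y^*}\exp\Bigl(-\theta\int_0^x\frac{dy}{m(y)}\Bigr)\,dx.
\end{equation}

\begin{theorem}\label{thm:all}
Uniformly over all $p\in[0,1/2]$ and all initial configurations on $K_{2n}$,
\[\EE\Bigl|\frac{T}{2n\Phi}-1\Bigr|\to0.\]
In particular, $\EE T=(2+o(1))n\,\EE\Phi$ for any random initial configuration.
\end{theorem}

Thus the conclusion of \cite{HK} holds if and only if $\EE\Phi\sim\log n$. This is the case for every $p$ if $\max_vh_v=o(\log n)$, although $A$ may then be $(1-o(1))n$. At the other extreme, if all reds start at one vertex then
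\begin{equation}\label{onestack}
\EE T\sim 2n\log(1+2pn)+\frac{2n^2}{1+2pn}.
\end{equation}
For $p=1/(4\log n)$, the counterexample given in \cite{HK}, this is $(6+o(1))n\log n$. When $p=0$ we have $\Phi=y^*$, and the problem is a version of the double Dixie cup problem of Newman and Shepp \cite{NS} with unequal quotas.

Our second result identifies the second-order term. Let $H_n=\sum_{i\le n}1/i$, let $\gamma$ be Euler's constant, and put $q=1-p$. Let $\xi_s$ be the birth-and-death process on $\mathbb Z$ which starts at $\pm1$ with equal probability, and jumps
\begin{equation}\label{xi}
\text{up at rate }p\rho(s)+q\xi_s^-,\qquad\text{down at rate }q\rho(s)+p\xi_s^+,
\end{equation}
where $\rho(s)=\frac12\EE|\xi_s|$. We will see that this specifies a unique process. Define
\[c(p)=\int_0^\infty\EE\bigl[q(\xi_s-1)^++p(-\xi_s-1)^+\bigr]\,ds.\]
When $p=0$ we read $A/p$ as $0$ if $A=0$ and as $\infty$ otherwise.

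\begin{theorem}\label{thm:second}
Consider $K_{2n}$ with any $p=p(n)\in[0,1/2]$.
\begin{enumerate}[(a),nosep]
\item For every initial configuration, $0\le\EE T-(2n-1)H_n\le 2n+A/p$.
\item If initially there is one particle per vertex, then
\[\EE T=2n\bigl(\log n+\gamma+c(p)+o(1)\bigr),\]
and $\PP\bigl(T\le 2n(\log n+c(p)+x)\bigr)\to\exp(-e^{-x})$ for every real $x$. Here $c(0)=0$, and $0<c(p)\le1/2$ for $p>0$.
\end{enumerate}
\end{theorem}

So the speeds first affect the extinction time in the term of order $n$. By \eqref{onestack}, the coefficient of $A/p$ in (a) cannot be replaced by a smaller constant.

Haslegrave and Keevash \cite{HK} also predicted that on $K_{n,n}$ the asymptotics do not depend on the initial colouring, and sketched a proof for $p=0$. We prove this for all speeds and for a larger class of graphs. The \emph{gap} of a regular graph is $1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of its random walk; thus $K_{n,n}$ has gap $1$ for $n\ge2$.

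\begin{theorem}\label{thm:dense}
For each $\alpha\in(0,1/2]$ there is $C$ such that on every regular graph with $2n$ vertices, degree at least $\alpha n$ and gap at least $\alpha$, for every $p\in[0,1/2]$ and every initial configuration,
\[-Cn\le\EE T-2n\log n\le C(n+A/p).\]
\end{theorem}

For general regular expanders, Haslegrave and Keevash \cite{HK2} proved $\EE T=O(n\log n)$, and a lower bound of the same order when the gap is large enough; their condition covers random $d$-regular graphs with $d\ge177$. For bounded speed ratios we find the asymptotics for any gap. Let $\tm$ be the expected number of steps until a single red and a single blue particle, started at independent uniform vertices, are at the same vertex.

\begin{theorem}\label{thm:expander}
Fix $\alpha\in(0,1/2]$. On a regular graph with $2n$ vertices and gap at least $\alpha$, with $p\in[\alpha,1/2]$ and any initial configuration having one particle per vertex,
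\[\EE T=(1+o(1))\,\tm\log n,\qquad\text{where }\tm=\Theta(n).\]
For fixed $d\ge3$, a random $d$-regular graph whp has $\EE T=(2+o(1))\frac{d-1}{d-2}\,n\log n$.
\end{theorem}

The starting point of the proofs is a linear Lyapunov function, which bounds the total delay caused by clustering and gives Theorem \ref{thm:second}(a) at once. It builds on the observation in \cite{HK} that moves of red onto red can be charged to annihilations. For Theorem \ref{thm:all}, this bound handles the end of the process, which contributes the first term of \eqref{Phi}. Before that, each red stack is eroded by blue arrivals and thinned by red departures. We show that a change of time and scale turns this into erosion alone, which is what $m$ describes. Theorem \ref{thm:dense} needs a bilinear correction to the Lyapunov argument. For Theorem \ref{thm:expander} we compare with non-interacting walks over short windows, as in \cite{HK2}. The main new ingredient is Lemma \ref{seed}, which rules out a sudden collapse of the population however small the gap.

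\section{Proofs}

\subsection{Preliminaries}

Throughout, $N=2n$, the graph is connected and regular with transition matrix $P$, and $P_s=e^{-s(I-P)}$. We write $\Pi$ for the matrix with all entries $1/N$. In asymptotic arguments we take $n$ to be large.

We work in continuous time. Each particle is given an independent \emph{free trajectory}, a random walk of rate $p$ if it is red and $q$ if it is blue, defined for all time. The particle follows this until it is destroyed. The rule for choosing a victim among several particles at a vertex does not affect the law of the occupation numbers, and the jump chain is the original process.

At time $s$, let $r_s,b_s$ be the vectors counting surviving red and blue particles at each vertex, and let $\bar r_s,\bar b_s$ be the indicators of their supports. Let $M_s$ be the number of survivors of each colour, let $R_s,B_s$ be the sizes of the supports, and put $A_s=M_s-R_s$ and $A'_s=M_s-B_s$. We allow any $M_0\le n$ in the lemmas about arbitrary configurations.

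For a function $g$ of the configuration, write $\II[g]=\EE\int_0^\infty g(r_s,b_s)\,ds$. Steps occur at rate $M$, so $\EE T=\II[M]$. If $\LL$ is the generator and $f$ vanishes on the empty configuration, Dynkin's formula gives
\begin{equation}\label{dynkin}\II[\LL f]=-f(r_0,b_0).\end{equation}
We also use a version with a time lag. Let $f$ be non-decreasing with $f(0)=0$, and let $g\ge0$. As $\int_0^\infty(f(M_s)-f(M_{s+t}))\,ds\le tf(n)$, the Markov property shows that
\begin{equation}\label{window}
\text{if }\EE\bigl(f(M_0)-f(M_t)\bigr)\ge g(r_0,b_0)\text{ from every configuration, then }\II[g]\le tf(n).
\end{equation}

The next lemma collects three general facts. The proof of (c) is the tracer argument used in \cite{CRS}.

\begin{lemma}\label{basic}
The following hold from any configuration.
\begin{enumerate}[(a),nosep]
\item $\LL A\le-pA+p\ip{r}{P\bar r}$ and $\LL A'\le-qA'+q\ip{b}{P\bar b}$.
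\item $\EE(M_0-M_t)\ge\frac12\sum_x\bigl(1-e^{-(P_{pt}r_0)(x)}\bigr)\bigl(1-e^{-(P_{qt}b_0)(x)}\bigr)$.
\item Each of $M_s$, $A_s$ and $A'_s$ has variance at most $4M_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) View a red jump as a departure followed by an arrival. At least $A$ reds share their vertex with another, and the departure of any of these lowers $A$ by one. An arrival can raise $A$ only at a vertex occupied by red. Blue jumps never raise $A$. The same argument applies to $A'$.

(b) The summand is a lower bound for the probability that free trajectories of both colours are at $x$ at time $t$. In that case one of them belongs to a destroyed particle, and there are $2(M_0-M_t)$ of these.

(c) Label the particles and always choose the victim with the smallest label. Compare the system with one in which a given particle is deleted at the start. At all times the two sets of survivors differ by exactly one particle. Indeed, whenever the extra particle is destroyed, its role passes to a single other particle: its partner, or the particle which that partner destroys in the other system. Hence resampling one trajectory changes each of the three quantities by at most $2$, and the Efron--Stein inequality applies.
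\end{proof}

\subsection{The second-order term}

In this subsection and the next the graph is complete. As in \cite{HK} we add loops, so that $P=\Pi$, and we let $T^\circ$ be the resulting extinction time. Deleting the loop steps recovers the original process. Each step is a loop with probability $1/N$, so $T\le T^\circ$ and $\EE(T^\circ-T)=\EE T^\circ/N$. Put $U=\frac1N\int_0^\infty M_s\,ds$. Then $T^\circ-NU$ is the final value of a compensated counting process, so it has mean $0$ and variance $N\EE U$. Therefore
\begin{equation}\label{TU}
\EE T=(N-1)\EE U\qquad\text{and}\qquad\EE|T/N-U|\le\EE U/N+\sqrt{\EE U/N}.
\end{equation}
We split $U=W+D$, where
\[W=\frac1N\int_0^\infty(qR_s+pB_s)\,ds\qquad\text{and}\qquad D=\frac1N\int_0^\infty(qA_s+pA'_s)\,ds.\]
We think of $D$ as the delay caused by clustering.

\begin{lemma}\label{key}
From any configuration, $W$ is distributed as the maximum of $M_0$ independent standard exponential variables. In particular $\EE W=H_{M_0}$ and $\Var W<2$. Moreover,
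\[\EE D\le\frac1N\Bigl(M_0+\frac qpA_0+\frac pqA'_0\Bigr)\qquad\text{and}\qquad\EE D\le1+\frac{2M_0}{1+\theta}.\]
\end{lemma}
\begin{proof}
Annihilations occur at rate $M(qR+pB)/N$. Measured by the clock $\frac1N\int(qR+pB)\,ds$, whose final reading is $W$, the process $M$ is therefore a pure death process $\widehat M$ with rate $1$ per individual. This gives the law of $W$.

If $p>0$ then Lemma \ref{basic}(a) gives
\[\LL\Bigl(M+\frac qpA+\frac pqA'\Bigr)\le-\frac{M(qR+pB)}N+q\Bigl(\frac{MR}N-A\Bigr)+p\Bigl(\frac{MB}N-A'\Bigr)=-(qA+pA'),\]
and the first bound follows from \eqref{dynkin}. If $p=0$ and $A_0=0$ then $D=0$.

The first bound is at most $1+M_0/\theta$, which implies the second when $\theta\ge1$. When $\theta<1$ we use $\EE D\le\EE U\le M_0$, which holds because every step has probability at least $1/N$ of causing an annihilation.
\end{proof}

Theorem \ref{thm:second}(a) follows from Lemma \ref{key} and \eqref{TU}.

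It will often be convenient to use the clock $u=\frac1N\int_0^sM$, which reads $U$ at extinction. We write $M(u)$, $A(u)$ and so on for quantities measured by this clock. Steps now occur at rate $N$, and each red jumps at rate $\theta/M(u)$. The colour and destination of a step are independent of the past, so the red and blue arrivals at the vertices form independent Poisson processes of rates $p$ and $q$. We continue these processes after extinction. With $D(u)=\int_0^{u\wedge U}(qA+pA')/M$, we have $M(u)=\widehat M(u-D(u))$.

We next show that the delay is asymptotically deterministic, by a standard propagation of chaos coupling (see \cite{Szn}).

\begin{lemma}\label{chaos}
The process $\xi$ exists and is unique in law. Starting from one particle per vertex, $\EE|D-c(p)|\to0$ for any $p=p(n)$.
\end{lemma}
\begin{proof}
Take processes $\xi,\xi'$ with the same starting point and with rates \eqref{xi} for two given continuous functions $\rho,\rho'\ge0$. Couple them to jump up together, and down together, at the largest possible rates. The upward rate is non-increasing in the state and the downward rate is non-decreasing, so $|\xi-\xi'|$ has drift at most $|\rho-\rho'|$. Thus $\EE|\xi_s-\xi'_s|\le\int_0^s|\rho-\rho'|$, and Picard iteration gives a unique solution of $\rho=\frac12\EE|\xi|$.

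Now let $\eta_s=r_s(v)-b_s(v)$ for a uniformly random vertex $v$, so that $\frac12\EE|\eta_s|=\EE M_s/N$. Its jump rates are given by \eqref{xi} with $M_s/N$ in place of $\rho(s)$, each up to an error of at most $|\eta_s|/N$. Couple it with $\xi$ in the same way. By Lemma \ref{basic}(c),
\[\EE|\eta_t-\xi_t|\le\int_0^t\Bigl(\EE\Bigl|\frac{M_s}N-\rho(s)\Bigr|+\frac2N\Bigr)ds\le\int_0^t\Bigl(\frac12\EE|\eta_s-\xi_s|+O(N^{-1/2})\Bigr)ds.\]
By Gronwall's inequality, $\EE|\eta_t-\xi_t|\to0$ uniformly in $p$ and for bounded $t$. Let $D_S$ and $c_S(p)$ be the integrals defining $D$ and $c(p)$, restricted to $s\le S$. We have $\EE A_s/N=\EE(\eta_s-1)^+$, and similarly for $A'_s$. So Lemma \ref{basic}(c) gives $\EE|D_S-c_S(p)|\to0$ for each fixed $S$, uniformly in $p$.

Passing to a subsequence, we may assume that $p\ge p_0>0$ or that $p\to0$. Suppose the former. Since $M^2/N\le-\LL M+\frac12(qA+pA')$, Lemma \ref{key} gives $\II[M^2/N]\le N$. As $M$ is non-increasing, $\EE M_S\le N/\sqrt S$. Applying Lemma \ref{key} at time $S$ gives $\EE(D-D_S)\le(2+1/p_0)/\sqrt S$. Letting $n\to\infty$ with $p$ fixed shows that the same bound holds for $c(p)-c_S(p)$. The claim follows by letting $S\to\infty$.

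Now suppose $p\to0$, and fix $t>0$. A vertex with $j$ red arrivals by time $u$ contributes at most $j$ to $A(u)$, and contributes nothing if $j=1$ and it has also had a blue arrival. Hence
\[\EE A(u)\le N(pue^{-qu}+p^2u^2).\]
Whp $M(t)\ge\widehat M(t)\ge ne^{-t}/2$, so $\EE D(t)\to0$, and consequently $M(t)/n\to e^{-t}$ in probability. Lemma \ref{key} at time $u=t$ now gives $\EE D\le(1+t)e^{-t}+o(1)$. As $t$ is arbitrary, $\EE D\to0$. This holds for every sequence $p\to0$, and $c(p)=\lim_n\EE D$ for each fixed $p>0$, so a diagonal argument shows that $c(p)\to0$ as $p\downarrow0$. Finally $c(0)=0$, since $\xi\le1$ when $p=0$.
\end{proof}

The variable $W-\log n$ has mean $\gamma+o(1)$ and limiting distribution function $\exp(-e^{-x})$. Lemma \ref{key} gives $c(p)\le1/2$, and clearly $c(p)>0$ for $p>0$. So Theorem \ref{thm:second}(b) follows from \eqref{TU} and Lemma \ref{chaos}.

\subsection{Arbitrary starting configurations}

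We now prove Theorem \ref{thm:all}. By \eqref{TU} it suffices to show that $\EE|U-\Phi|=o(\Phi)$ along any sequence of speeds and configurations. Put $\kappa=1+\theta$ and
\[J(z)=\int_z^{\max(z,y^*)}\exp\Bigl(-\theta\int_z^x\frac{dy}{m(y)}\Bigr)\,dx,\]
so that $\Phi=\log\kappa+J(0)$. As $m$ is decreasing, we have
\begin{equation}\label{J}
\theta J\le m,\qquad\text{and}\qquad J'=-1+\theta J/m\in[-1,0]\quad\text{on }[0,y^*).
\end{equation}
In particular $J\le\Phi$. We also have
\begin{equation}\label{Phibounds}
\Phi\ge\log n-1\qquad\text{and}\qquad m(3\Phi/2)\le4\kappa\Phi.
\end{equation}
For the first bound, $m(y)\ge ne^{-y}$ shows that $y^*\ge\log n$ and that the integrand in \eqref{Phi} is at least $1-\kappa e^x/n$; now integrate up to $(\log(n/\kappa))^+$. For the second, let $y=3\Phi/2$. Either $y>y^*$ and $m(y)<1$, or $\Phi\ge J(0)\ge ye^{-\theta y/m(y)}$, which gives $m(y)\le4\theta\Phi$.

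If $p$ is bounded away from $0$ then $J(0)\le n/\theta=O(1)$, so $\Phi=\log n+O(1)$ and Lemma \ref{key} gives the result. Passing to a subsequence, we may therefore assume that $p\to0$.

Let $K=\Phi^{1/8}$ and $w=\Phi^{7/8}$, and let $a$ be the least $y\ge0$ with $m(y)\le K\kappa\Phi$. By \eqref{Phibounds}, $a\le3\Phi/2$. Call a vertex \emph{tall} if $h_v>a+w$ and \emph{short} otherwise. Put
\[\phi_k(y)=\EE(k-\Po(y))^+\qquad\text{and}\qquad\bar m(y)=\sum_{v\text{ tall}}(h_v-y)^+.\]
Our first lemma says that soon after $a$ only the tall vertices matter, and that their fluctuations are negligible.

\begin{lemma}\label{tall}
The following estimates hold uniformly in $y$ and $z$.
\begin{enumerate}[(a),nosep]
\item $\sum_{v\text{ tall}}\sqrt{h_v}=o(\kappa\Phi)$ and $\sum_{v\text{ short}}\phi_{h_v}(a+2w)=o(\kappa\Phi)$.
\item $m(y)=\bar m(y)+o(\kappa\Phi)$ for $y\ge a+2w$.
\item $J(z)\le2\bar m(z)/\kappa+o(\Phi)$ for $z\ge a$.
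\end{enumerate}
\end{lemma}
\begin{proof}
We use two Poisson estimates:
\begin{equation}\label{poisson}
0\le\phi_k(y)-(k-y)^+\le\sqrt k,\qquad\text{and}\qquad\phi_k(y+x)\le e^{-x^2/(4y)}\phi_k(y)\ \text{ if }0\le k,x\le y.
\end{equation}
For $y\le k$ the first follows from Jensen's inequality and $\EE|\Po(y)-y|\le\sqrt y$, and for $y>k$ it follows by monotonicity. The second holds because for $j\le y$ we have
\[\frac{\PP(\Po(y+x)=j)}{\PP(\Po(y)=j)}\le e^{-x}(1+x/y)^y\le e^{-x^2/(4y)}.\]

If $v$ is tall then $\sqrt{h_v}\le h_v/\sqrt w\le(1+a/w)(h_v-a)/\sqrt w$. Since $\bar m(a)\le m(a)\le K\kappa\Phi$, the first sum in (a) is $O(\Phi^{-3/16}\kappa\Phi)$. By \eqref{poisson} with $y=a+w\le2\Phi$ and $x=w$, the second is at most $e^{-\Phi^{3/4}/8}K\kappa\Phi$. This proves (a), and (b) follows from (a) and \eqref{poisson}.

If $\theta\ge1$ then (c) follows from (b), since $J(z)\le2w+m(z+2w)/\theta$ by \eqref{J}. Suppose $\theta<1$, and let $y_1=\max(a+w,\max_vh_v)$. For all $z\ge a$ we have $y_1\le z+w+\bar m(z)$, and taking $z=a$ gives $y_1\le3\Phi^{9/8}$. By \eqref{poisson}, $m(y_1+w)\le2K\Phi e^{-\Phi^{5/8}/12}<1$. Thus $y^*\le y_1+w$, and $J(z)\le(y^*-z)^+\le2w+\bar m(z)$. This gives (c), as $\kappa<2$.
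\end{proof}

Fix $\eps\in(0,1)$, and use the clock $u$. Let $\sigma$ be the first time at which $M(u)\le\eps\kappa\Phi$, or $2\Phi$ if that is smaller. For $u\le\sigma$ define
\[\Lambda(u)=\int_0^u\frac{\theta}{M}\le\frac2\eps\qquad\text{and}\qquad z(u)=q\int_0^ue^{\Lambda}\ge qu.\]
Put $u_0=a/q$ and $u_1=(a+2w)/q$; both are less than $2\Phi$. Let $Q_v(u)\sim\Po(qu)$ be the number of blue arrivals at $v$ by time $u$. We now show that $e^\Lambda M$ follows the curve $m(z)$.

\begin{lemma}\label{fluid}
There is a random variable $\mathcal E\ge0$ with mean $o(\kappa\Phi)$ such that
\[e^{\Lambda}M\ge\bar m(z)-\mathcal E\ \text{ for }u\le\sigma,\qquad\text{and}\qquad|e^{\Lambda}M-m(z)|\le\mathcal E\ \text{ for }u_1\le u\le\sigma.\]
\end{lemma}
\begin{proof}
Let each arriving blue destroy a red that has been at its vertex longest, where a loop step counts as a departure and an arrival. Let $h_v(u)$ be the number of surviving reds at $v$ that have never jumped, and let $F(u)=M(u)-\sum_vh_v(u)$.

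Until the time $\tau_v$ at which it reaches $0$, the process $h_v(u)$ falls by one at rate $q+\theta h_v(u)/M(u)$. Therefore
\[X_v(u)=e^{\Lambda(u)}h_v(u)+z(u\wedge\tau_v)-h_v,\]
stopped at $\sigma$, is a martingale starting at $0$. It has finite variation and at most $h_v$ jumps, each of size at most $e^{2/\eps}$. So Doob's inequality gives $\EE\sup|X_v|\le2e^{2/\eps}\sqrt{h_v}$. Considering $u<\tau_v$ and $u\ge\tau_v$ separately, we see that
\[\bigl|e^{\Lambda(u)}h_v(u)-(h_v-z(u))^+\bigr|\le\sup|X_v|.\]
By Lemma \ref{tall}(a), the sum of these errors over tall vertices has mean $o(\kappa\Phi)$. This proves the first inequality.

For $u\ge u_1$, the short vertices hold at most $\sum_{v\text{ short}}(h_v-Q_v(u_1))^+$ reds that have never jumped, and this also has mean $o(\kappa\Phi)$. As $z(u)\ge a+2w$, by Lemma \ref{tall}(b) it remains to show that $\EE\sup_{u\le2\Phi}F(u)=o(\kappa\Phi)$.

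Reds land on other reds at rate at most $pR$, while annihilations occur at rate at least $qR$. So, as noted in \cite{HK}, the expected total number of such landings is at most $pn/q\le\theta$. Any red counted by $F$ whose last jump was not such a landing would be destroyed by the next blue arrival at its vertex. There is at most one of these per vertex, and only at vertices whose latest arrival was red. Throughout an interval $[j,j+1]$, the number of such vertices is at most its value at time $j$ plus the number of red arrivals in the interval. These are binomial and Poisson variables with means at most $\theta$, so their sum has second moment $O(\kappa^2)$. The maximum over integers $j\le2\Phi$ therefore has mean $O(\kappa\sqrt\Phi)$, as required.
\end{proof}

We deduce that $\sigma$ is close to the integral in \eqref{Phi}.

\begin{lemma}\label{sigma}
Whp $\sigma<2\Phi$ and $|\sigma-J(0)|\le(2\eps+o(1))\Phi$.
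\end{lemma}
\begin{proof}
We show that $Y(u)=qu+e^{-\Lambda(u)}J(z(u))$ is nearly constant. For almost all $u<\sigma$ we have $Y'=q(1+J'(z))-\theta e^{-\Lambda}J(z)/M$, so $|Y'|\le1+1/\eps$. When $z<y^*$, \eqref{J} gives
\begin{equation}\label{Y}
Y'=\theta J(z)\Bigl(\frac q{m(z)}-\frac1{e^\Lambda M}\Bigr).
\end{equation}

First consider $u\le u_0$. There is nothing to do if $a=0$, so suppose $a>0$, in which case $m(a)=K\kappa\Phi$. The sum $\sum_v(h_v-Q_v(u_0))^+$ has mean $m(a)$. Its variance is at most $a\,m(a)$, by the Poincar\'e inequality $\Var f(Q)\le a\,\EE(f(Q+1)-f(Q))^2$ for $Q\sim\Po(a)$. It exceeds $M(u_0)$ by at most the number of red steps by time $u_0$, which has mean at most $2\kappa\Phi$. Hence whp $M(u_0)\ge K\kappa\Phi/2$, and then $\sigma\ge u_0$ and $\Lambda(u_0)\le4/K$. For $u\le e^{-4/K}u_0$ it follows that $z(u)\le a$, so \eqref{Y} gives $|Y'|\le2/K$.

The interval $[e^{-4/K}u_0,u_1]$ has length $o(\Phi)$, so $Y$ changes by $o(\Phi)$ there.

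Finally, whp $\mathcal E=o(\kappa\Phi)$. For $u_1\le u<\sigma$ we have $M>\eps\kappa\Phi$, so Lemma \ref{fluid} gives $m(z)=(1+o(1))e^\Lambda M>1$. Thus \eqref{Y} applies, and since $\theta J\le m$ and $q\to1$ it gives $Y'=o(1)$.

Altogether, whp
\[q\sigma+e^{-\Lambda(\sigma)}J(z(\sigma))=J(0)+o(\Phi).\]
This implies $\sigma<2\Phi$, and so $M(\sigma)\le\eps\kappa\Phi$. Since $z(\sigma)\ge qu_0=a$, Lemmas \ref{tall}(c) and \ref{fluid} bound the second term on the left by $2(M(\sigma)+\mathcal E)/\kappa+o(\Phi)\le(2\eps+o(1))\Phi$.
\end{proof}

To finish, we apply Lemma \ref{key} at time $\sigma$, obtaining
\[\EE\bigl|U-\sigma-H_{M(\sigma)}\bigr|\le3+2\EE M(\sigma)/\kappa.\]
If $\sigma<2\Phi$ then $M(\sigma)=\min(n,\lfloor\eps\kappa\Phi\rfloor)$, so $H_{M(\sigma)}=\log\kappa+O(\log\Phi)$. If $\sigma=2\Phi$, which has probability $o(1)$, then \eqref{Phibounds} and Lemma \ref{fluid} give $H_{M(\sigma)}\le\Phi+2$ and $M(\sigma)\le4\kappa\Phi+\mathcal E$. Hence $\EE|H_{M(\sigma)}-\log\kappa|=o(\Phi)$ and $\EE M(\sigma)\le(\eps+o(1))\kappa\Phi$. Together with Lemma \ref{sigma}, this gives $\EE|U-\Phi|\le(4\eps+o(1))\Phi$. As $\eps$ is arbitrary, Theorem \ref{thm:all} follows.

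It remains to check the two examples in the introduction. If $h=\max_vh_v=o(\log n)$, we use the Chernoff bound $m(y)\le n\delta^{-h}e^{-(1-\delta)y}$, valid for $0<\delta<1$. For $\theta<1$ it gives $J(0)\le y^*\le(1+o(1))\log n$. For $\theta\ge1$ it gives some $y\le\log(n/\kappa)+o(\log n)$ with $m(y)\le\kappa$, and then $J(0)\le y+2$ by \eqref{J}. In both cases $\Phi\sim\log n$.

If all reds start at one vertex, then \eqref{poisson} gives $n-1\le y^*\le n+n^{2/3}$. It also shows that the integrand in \eqref{Phi} lies between $(1-x/n)^\theta$ and $(1-x/(n+\sqrt n))^\theta$ for $x<n$, and is at most $n^{-\theta/2}\le1/\kappa$ for $x\ge n$. So $J(0)\sim n/\kappa$, which gives \eqref{onestack}.

\subsection{Dense expanders}

In this subsection the graph has degree $d\ge\alpha n$ and gap at least $\alpha$, and implicit constants depend only on $\alpha$. We need two entrywise estimates.

\begin{lemma}\label{entries}
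There is a matrix $Z$ with entries $O(1/N)$ such that $(I-P)Z=Z(I-P)=P-\Pi$. There is also $t=O(1)$ such that all entries of $P_s$ are at least $1/(2N)$ for $s\ge t$.
\end{lemma}
\begin{proof}
Write $\psi[P]$ for the matrix that acts as $0$ on constant vectors and as $\psi(P)$ on their orthogonal complement. If $|\psi(\lambda)|\le C\lambda^2$ on $[-1,1-\alpha]$, then the entries of $\psi[P]$ have modulus at most $C/d$, by Cauchy--Schwarz in an eigenbasis and the identity $P^2(x,x)=1/d$.

For the first statement take $Z=\psi[P]$ with $\psi(\lambda)=\lambda/(1-\lambda)=\lambda+\lambda^2/(1-\lambda)$. For the second, Taylor's theorem gives $|e^{-s(1-\lambda)}-e^{-s}(1+s\lambda)|\le s^2e^{-\alpha s}\lambda^2$ on $[-1,1-\alpha]$. Hence $P_s(x,y)\ge(1-(1+s)e^{-s})/N-s^2e^{-\alpha s}/d$.
\end{proof}

Next we bound the delay.

\begin{lemma}\label{densedelay}
We have $\II[qA+pA']\le A_0/p+O(N)$.
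\end{lemma}
\begin{proof}
With $t$ as in Lemma \ref{entries}, we have $P_{2pt}r\ge e^{-t}\bar r$ and $P_{2qt}b\ge M/(2N)$. So Lemma \ref{basic}(b) gives $\EE(M_0-M_{2t})=\Omega(M_0R_0/N)$, and $\II[MR/N]=O(N)$ by \eqref{window} with $f(M)=M$. If $p>0$, both colours are spread out by time $t/p$, so $\EE(M_0-M_{t/p})=\Omega(M_0^2/N)$ and $p\,\II[M^2/N]=O(N)$. Now Lemma \ref{basic}(a) and \eqref{dynkin} give
\[\II[A]\le\frac{A_0}p+\II\Bigl[\frac{MR}d\Bigr]=\frac{A_0}p+O(N)\qquad\text{and}\qquad p\,\II[A']\le\frac{pA'_0}q+p\,\II\Bigl[\frac{M^2}d\Bigr]=O(N).\]
If $p=0$ the statement is trivial, since $A$ cannot increase.
\end{proof}

Annihilations occur at rate $\mu=p\ip r{P\bar b}+q\ip b{P\bar r}$, so $\II[\mu]=n$ and
\begin{equation}\label{mu}
0\le\ip r{Pb}-\mu\le M(qA+pA')/d.
\end{equation}
Let $X=\ip r{Zb}/M$, with $X=0$ after extinction, and note that $X=O(1)$. Regard each annihilating step as a move followed by the removal of two particles. By Lemma \ref{entries}, the moves give $\ip r{Zb}$ a drift of
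\[p\ip{(P-I)r}{Zb}+q\ip r{Z(P-I)b}=M^2/N-\ip r{Pb}.\]
A removal changes $\ip r{Zb}$ by $O(M/N)$, and $\ip r{Zb}=O(M^2/N)$, so it changes $X$ by $O(1/N)$. As $\LL H_M=-\mu/M$, before extinction we have
\[\LL(X-H_M)=\frac MN-\frac{\ip r{Pb}-\mu}M+O\Bigl(\frac\mu N\Bigr).\]
By \eqref{dynkin}, $\EE T/N=H_n+O(1)+\II[(\ip r{Pb}-\mu)/M]$. By \eqref{mu} and Lemma \ref{densedelay}, the last term is non-negative and is $O(1+A_0/(pN))$. This proves Theorem \ref{thm:dense}.

\subsection{General expanders}

We now assume the hypotheses of Theorem \ref{thm:expander}; implicit constants again depend only on $\alpha$. Set
\[\ell=\log^2N,\qquad L=\log^3N,\qquad M^*=N/\log^4N,\qquad k=\bigl\lceil\log N/\sqrt{\log\log N}\,\bigr\rceil.\]
The operator norms of $P_s-\Pi$ and $PP_s-\Pi$ are at most $e^{-\alpha s}$. So from time $\ell$ onwards, any boundedly many free trajectories have the law of independent stationary walks, up to a density $1+o(1)$.

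Given a trajectory with $j$ jumps in an interval of length $t$, an independent stationary trajectory meets it in that interval with probability at most $(1+j+t)/N$. Thus in an interval of length $t\ge1$, a given stationary red--blue pair meets with probability $O(t/N)$. Two distinct such pairs both meet with probability $O(t^2/N^2)$, as we see by conditioning on the shared trajectory if there is one. Let $\beta$ be the probability that a stationary red--blue pair meets during $[0,L]$. The next lemma is a standard exponential approximation (compare \cite{AB}).

\begin{lemma}\label{meet}
We have $\beta=\Theta(L/N)$ and $\tm\sim L/\beta$.
\end{lemma}
\begin{proof}
The expected time that the pair spends together in $[0,L]$ is $L/N$. Starting together at $x$, it is $\int_0^LP_s(x,x)\,ds=O(1)$. Hence $\beta=\Omega(L/N)$, and the upper bound was noted above.

The pair takes steps at rate $1$, so $\tm$ is its expected meeting time. Divide time into periods of length $\ell+L$, and let $\nu$ be the index of the first period with a meeting in its last $L$ time units. Given the past, each period has this property with probability $(1+o(1))\beta$. So $\beta\nu$ converges in law to a standard exponential variable, and $\beta\,\EE\nu\to1$. The meeting time is at most $(\ell+L)\nu$. It is whp at least $(\ell+L)(\nu-1)$, because for fixed $C$ the probability of a meeting in the first $\ell$ units of one of the first $C/\beta$ periods is $O(C\ell/L)$. Fatou's lemma completes the proof.
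\end{proof}

Call a configuration \emph{flat} if no vertex holds more than $k$ particles. As we start with one particle per vertex, the number of free trajectories visiting a given vertex in a given unit interval is a sum of independent indicators with mean at most $3$. It exceeds $k$ with probability at most $3^k/k!=N^{-\omega(1)}$. So with probability $1-N^{-\omega(1)}$ the configuration stays flat until time $N$.

\begin{lemma}\label{upper}
We have $\EE T\le(1+o(1))(L/\beta)\log n$.
\end{lemma}
\begin{proof}
We first show that steps with $M>M^*$ are negligible. Suppose that
\[e^{-2\alpha^2t}\max(\|r_0\|_2^2,\|b_0\|_2^2)\le M_0^2/(16N).\]
Then each of $P_{pt}r_0$ and $P_{qt}b_0$ is below $M_0/(2N)$ on at most $N/4$ vertices, so $\EE(M_0-M_t)=\Omega(M_0^2/N)$ by Lemma \ref{basic}(b). For flat configurations with $M_0>M^*$ we may take $t=O(\log\log N)$. The function $f(M)=(H_M-H_{\lfloor M^*/2\rfloor})^+$ satisfies $f(M_0)-f(M_t)\ge(M_0-M_t)/(2M_0)$ when $M_0>M^*$. So by \eqref{window} these configurations contribute $O(N(\log\log N)^2)$ to $\II[M]$.

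For arbitrary configurations we may take $t=\ell$, so $\II[M^2/N]=O(\ell N)$ by \eqref{window}. Thus from any configuration the expected time to reach $M\le M^*$ is $O(\log^{10}N)$. It follows that we reach a non-flat configuration with $M>M^*$ with probability $O(N^{-1}\log^{10}N)$, and that such configurations contribute $O(\log^{20}N)$ to $\II[M]$.

Now start from any configuration with $M_0\le M^*$, and let $\Delta=\EE(M_0-M_{2\ell+L})$. Consider the red--blue pairs that are alive at time $\ell$ and whose free trajectories meet during $[2\ell,2\ell+L]$. Their expected number is $(1+o(1))\beta\,\EE M_\ell^2$. Such a pair annihilate each other unless one of the two trajectories meets a further trajectory of the opposite colour during $[\ell,2\ell+L]$. The expected number of these exceptions is $O(M_0^3L^2/N^2)=o(\beta M_0^2)$. Since $\EE M_\ell^2\ge M_0^2-2M_0\Delta$ and $\beta M_0=o(1)$, we obtain $\Delta\ge(1-o(1))\beta M_0^2$. By \eqref{window} with $f(M)=H_M$,
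\[(1-o(1))\beta\,\II[M1_{M\le M^*}]\le(2\ell+L)H_n.\]
The lemma follows, as $L/\beta=\Theta(N)$.
\end{proof}

For the lower bound we must exclude the possibility that almost all particles are destroyed before they have time to mix. In \cite{HK2} this is done under a large gap assumption, using Reimer's inequality. We use instead that a positive proportion of the occupied vertices can be avoided by all particles elsewhere.

\begin{lemma}\label{seed}
Fix $\delta\in(0,1/2)$. From any flat configuration with $M_0=\lfloor N^{1-\delta}\rfloor$, whp $M_L\ge N^{-o(1)}M_0$.
\end{lemma}
\begin{proof}
Let $S$ be the set of occupied vertices, so $M_0/k\le|S|\le2M_0$. The symmetric matrix $G=\int_0^\infty e^{-s/L}P_s\,ds$ has non-negative entries. It has eigenvalue $L$ on constants, and its other eigenvalues lie in $[1/3,1/\alpha]$. In particular $1/3\le G_{xx}\le2/\alpha$. If $\tau_x$ is the hitting time of $x$ by a rate $1$ walk from $y$, then $\EE e^{-\tau_x/L}=G_{xy}/G_{xx}$.

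For distinct $x,y\in S$, say that $y$ \emph{threatens} $x$ if $G_{xy}>G_{xx}-1/6$. Since $G_{xx}+G_{yy}-2G_{xy}\ge2/3$, this implies $G_{yy}>G_{xx}+1/3$. So if we start at any vertex of $S$ and repeatedly pass to a vertex threatening the current one, we reach an unthreatened vertex within $6/\alpha$ moves. Each $y$ threatens $O(1)$ vertices, since a threat requires $G_{xy}\ge1/6$ and $\sum_xG_{xy}^2\le\alpha^{-2}+L^2/N$. Hence $\Omega(|S|)$ vertices of $S$ are unthreatened. Also $\ip{1_S}{G1_S}\le|S|/\alpha+L|S|^2/N=O(|S|)$. By Markov's inequality, there is a set $S'$ of $\Omega(|S|)$ unthreatened vertices $x$ with $\sum_{y\in S}G_{xy}=O(1)$.

Let $t=Ck$, with the constant $C$ to be chosen. Select one particle at each $x\in S'$. A free trajectory of the opposite colour, starting from $y$, hits $x$ by time $t$ with probability at most $e^{t/L}G_{xy}/G_{xx}$. These probabilities are at most $1-\alpha/12+o(1)$, and by flatness they sum to $O(k)$. By independence, with probability at least $e^{-C'k}$ none of these trajectories hits $x$ by time $t$, where $C'$ does not depend on $C$.

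Independently, the selected trajectory stays at $x$ until time $t$ with probability at least $e^{-t}$. Given that it does, let $\pi_x$ be the probability that during $(t,L]$ it jumps onto, or is jumped onto by, a trajectory of the opposite colour. If its speed is $p'\in\{p,q\}$, the expected rate of such jumps at time $s$ involving a trajectory from $y$ is $(PP_{s-p't})(x,y)$, where $s-p't\ge\alpha s$. Summing separately over the selected particles of each colour gives
\[\sum_{x\in S'}\pi_x\le2k\int_t^L\Bigl(\frac{|S|^2}N+e^{-\alpha^2s}|S|\Bigr)ds=o\bigl(e^{-C'k}|S|\bigr),\]
provided $C>C'/\alpha^2$; here we use $k\to\infty$ and $k=o(\log N)$. Therefore
\[2\EE M_L\ge e^{-t}\sum_{x\in S'}\bigl(e^{-C'k}-\pi_x\bigr)\ge N^{-o(1)}M_0.\]
Lemma \ref{basic}(c) and Chebyshev's inequality complete the proof.
\end{proof}

\begin{lemma}\label{lower}
We have $\EE T\ge(1-o(1))(L/\beta)\log n$.
\end{lemma}
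\begin{proof}
Fix $\delta\in(0,1/2)$ and put $\eps=N^{-\delta/3}$. Let $\tau$ be the first time at which $M\le N^{1-\delta}$, and let $m_j=M_{\tau+jL}$. By Lemma \ref{upper}, $N^{1-\delta}\EE\tau\le\EE T=O(N\log N)$. So whp $\tau\le N$ and the configuration at time $\tau$ is flat. By Lemma \ref{seed}, whp $m_1\ge\sqrt\eps\,m_0$. As $M$ is non-increasing, we also have
\begin{equation}\label{sum}
\beta\,\EE\sum_{j\ge0}m_j\le\frac\beta L\,\EE T+o(1)=O(\log N).
\end{equation}

For $j\ge1$, let $Y_j$ count the red--blue pairs alive at time $\tau+(j-1)L$ whose free trajectories meet during $[\tau+jL,\tau+(j+1)L]$. Then $m_j-m_{j+1}\le Y_j$. Given the history up to time $\tau+(j-1)L$, the mean of $Y_j$ is $(1+o(1))\beta m_{j-1}^2$ and the mean of $Y_j(Y_j-1)$ is $O(\beta^2m_{j-1}^4)$. So by \eqref{sum}, the probability that $Y_j>\eps m_{j-1}\ge2$ for some $j$ is
\[O\Bigl(\eps^{-2}\beta^2\,\EE\sum_jm_j^2\Bigr)=O\bigl(\eps^{-2}\beta N^{1-\delta}\log N\bigr)=o(1).\]

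Let $j^*$ be the first index with $m_{j^*}<2/\eps$. By induction from $m_1\ge\sqrt\eps\,m_0$, whp we have $m_{j+1}\ge m_j-\eps m_{j-1}\ge(1-\sqrt\eps)m_j$ for all $1\le j<j^*$. In that case
\[\sum_{j=2}^{j^*-1}\frac{Y_j}{m_{j-1}}\ge(1-o(1))\sum_{j=2}^{j^*-1}\log\frac{m_j}{m_{j+1}}=(1-o(1))\log\frac{m_2}{m_{j^*}}\ge(1-2\delta)\log N.\]
The left side has expectation at most $(1+o(1))\beta\,\EE\sum_jm_j$. The lemma follows from \eqref{sum}, as $\delta$ is arbitrary.
\end{proof}

Lemmas \ref{meet}, \ref{upper} and \ref{lower} prove the first statement of Theorem \ref{thm:expander}. For the second, we use the standard facts that for fixed $d\ge3$ a random $d$-regular graph whp has gap bounded away from $0$, and that for each fixed radius all but $o(N)$ of its balls are trees.

Start a red and a blue trajectory at the same uniformly random vertex, and let $g(s)$ be the probability that they do not meet within time $s$ of separating. Decomposing according to the last time a stationary pair is together gives $N\beta=1+\int_0^Lg(s)\,ds$. For $s_0\le L$ we have
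\[0\le g(s_0)-g(L)\le\int_{s_0}^L\max_{x,y}(PP_s)(x,y)\,ds\le L/N+e^{-\alpha s_0}/\alpha.\]
On the $d$-regular tree, the distance between the separated trajectories increases with probability $(d-1)/d$ at each step, so it never returns to $0$ with probability $(d-2)/(d-1)$. Letting $n\to\infty$ and then $s_0\to\infty$ gives $N\beta/L\to(d-2)/(d-1)$. So $\tm\sim\frac{d-1}{d-2}N$, in agreement with the meeting time found in \cite{CFR} for equal speeds. This completes the proof of Theorem \ref{thm:expander}.

\section{Concluding remarks}

Theorems \ref{thm:all}--\ref{thm:dense} allow all speeds, whereas Theorem \ref{thm:expander} does not. We sketch why some restriction is needed on sparse graphs. Take $p=0$ on a random cubic graph, where $\tm\sim2N$, and let $f(y)$ be the expected number of steps taken from $y$. Counting arrivals and departures gives $(I-P)f=b_0-r_0$. Since $f\ge0$ has average $\EE T/N$, we get $\EE T\ge N(G(r_0-b_0))(x)$ for every $x$, where now $G=\int_0^\infty(P_s-\Pi)\,ds$. Fix $x$, and colour red the $n$ vertices $y$ with the largest values of $G_{xy}$. The bound becomes $N\sum_y|G_{xy}-\mu|$, where the median $\mu$ is $O(\log N/N)$. The ball of radius $\log_2(N/\log N)$ about $x$ contributes at least $(3-o(1))\log_2N$ to the sum, because the walk moves away from $x$ at speed at most $1/3$. As $3/\log2>2$, this colouring survives for longer than $\tm\log n$ by a constant factor.

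It would be interesting to find an analogue of Theorem \ref{thm:all} for sparse expanders with $p\to0$; by this example it would have to involve the geometry of the initial colouring. On the complete graph, we do not know whether $c(p)$ has a closed form, or whether it is increasing on $[0,1/2]$, which would make equal speeds the slowest case.

\end{document}
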